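\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemm}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newenvironment{lproof}{\begin{proof}[Proof of Lemma]}{\end{proof}}

\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Weighted Holonomy: a Classification for Manifolds with Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper classifies the holonomy algebras, reducible and irreducible, of the weighted connection of a Riemannian manifold with density, in every dimension. The irreducible ones are the Riemannian holonomy algebras together with $\mf{so}(p,q)$, $\mf{sl}(n,\R)$, $\mf{sp}(2m,\R)$ and $\mf{sl}(m,\C)\oplus\mf{u}(1)$; all but the last family occur on closed manifolds. A commutator identity for the curvature reduces the problem to symmetric subalgebras, parabolic subalgebras and the holonomy of cones. Every algebra on the resulting list is then realised.
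\end{abstract}

\section{Introduction}

Our aim is to find the analogue, for manifolds with density, of Berger's list of Riemannian holonomy algebras \cite{Ber}. A manifold with density is a connected Riemannian manifold $(M^n,g)$ with a smooth function $\vp$. Wylie and Yeroshkin \cite{WyYe} attached to it the \emph{weighted connection}
\[
\nabla^\vp_XY=\nabla^g_XY-d\vp(X)Y-d\vp(Y)X,
\]
whose Ricci tensor is the $1$-Bakry-\'Emery tensor. These are exactly the torsion-free connections that preserve a smooth measure and have the unparametrised geodesics of a Riemannian metric.

Paper \cite{WyYe} showed that the holonomy of $\nabla^\vp$ need be neither compact nor completely reducible, and that an invariant subspace makes $g$ a local twisted product. The question of which algebras occur was taken up by Yeroshkin \cite{Yer}. He answered it in dimension two, and for irreducible algebras in dimension three, and realised $\mf{sl}(n,\R)$ and $\mf{so}(p,q)$ in all dimensions. He also found obstructions to parallel complex and symplectic structures, provided these are compatible with the conformal class of $g$.

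We answer the question in all dimensions, without assuming irreducibility, completeness or analyticity. Algebras always come with their representations, and are taken up to conjugacy. A \emph{Riemannian} algebra is the holonomy algebra of a Riemannian manifold, possibly reducible or zero. It is \emph{conical} if each of its non-trivial irreducible factors is one of
\begin{equation}\label{conical}
\mf{so}(k)\ (k\geq3),\quad \mf{u}(k)\ (k\geq2),\quad \mf{su}(k)\ (k\geq3),\quad \mf{sp}(k)\ (k\geq2),\quad \mf{g}_2,\quad \mf{spin}(7),
\end{equation}
in its standard representation. It is \emph{rigid} if it is neither conical nor $\mf{so}(2)$ acting on $\R^2$.

The algebras of Tables \ref{tab:cone} and \ref{tab:sym} will be called \emph{blocks}. In the first table, $\mf c$ is a conical algebra on $\R^l$, and $\mf k$ is a Riemannian algebra on $\R^d$, $d\geq2$, with no trivial summand. The Euclidean algebra $\mf{so}(d)\ltimes\R^d$ acts on $\R^{1,d+1}$ as the stabiliser of a null vector, and on $\R^{d+1}$ by the matrices $\left(\begin{smallmatrix}a&v\\0&0\end{smallmatrix}\right)$.

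\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline\hline
type & algebra & representation & restrictions\\
\hline\hline
I & Riemannian & $\R^n$ & $n\geq1$\\
II & $\mf{so}(1,k)\oplus\mf c$ & $\R^{1,k}\oplus\R^l$ & $k\geq2,\ l\geq0$\\
III & $(\mf k\ltimes\R^d)\oplus\mf c$ & $\R^{1,d+1}\oplus\R^l$ & $l\geq0$\\
IV & $(\mf k\ltimes\R^d)\oplus\mf c$ & $\R^{d+1}\oplus\R^l$ & $l\geq1$\\
IV$^*$ & $(\mf k\ltimes\R^d)\oplus\mf c$ & $(\R^{d+1})^*\oplus\R^l$ & $l\geq1$\\
\hline
\end{tabular}
\caption{Riemannian and cone blocks}\label{tab:cone}
\end{table}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline\hline
type & algebra & representation & restrictions\\
\hline\hline
symmetric & $\mf{so}(p,q)$ & $\R^{p,q}$ & $p+q\geq2$\\
symmetric & $\mf{sp}(2m,\R)$ & $\R^{2m}$ & $m\geq2$\\
symmetric & $\mf{sl}(m,\C)\oplus\mf u(1)$ & $\C^m$ & $m\geq2$\\
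symmetric & $\mf s(\mf{gl}(p,\R)\oplus\mf{gl}(q,\R))$ & $\R^p\oplus\R^q$ & $p,q\geq1$\\
parabolic & $\mf{sl}(n,\R)$, or a flag stabiliser in it & $\R^n$ & $n\geq2$\\
\hline
\end{tabular}
\caption{Symmetric and parabolic blocks}\label{tab:sym}
\end{table}

The \emph{stack} of algebras $\h_i\subset\mf{sl}(V_i)$, $1\leq i\leq r$, is the block upper triangular algebra
\[
(\h_1\oplus\dots\oplus\h_r)\ltimes\bigoplus_{i<j}\Hom(V_j,V_i).
\]
Theorem \ref{main} says that the weighted holonomy algebras are precisely the stacks of blocks, subject to one rule on which blocks may be neighbours. In particular there are just two irreducible families beyond the known ones, $\mf{sp}(2m,\R)$ and $\mf{sl}(m,\C)\oplus\mf u(1)$. The first occurs on $\C P^m$, the second on no closed manifold (Theorem \ref{closed}).

The proof does not use the general list of irreducible torsion-free holonomies \cite{MeSc}. It rests on a commutator identity involving the Hessian of $e^\vp$. If this Hessian is somewhere not a multiple of $g$, an algebra that cannot be unstacked is symmetric or parabolic. If it is everywhere a multiple of $g$, we are essentially dealing with a cone. The constructions take up the last section.

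\section{Previous results}\label{previous}

Write $\nabla=\nabla^\vp$ and $a\odot b=a\otimes b+b\otimes a$. The connection $\nabla$ preserves the measure $e^{-(n+1)\vp}\mathrm{vol}_g$ \cite{WyYe}. The tensors $\sigma=e^{2\vp}g^{-1}$ and $\mu=-e^{2\vp}\grad\vp$ satisfy the metrisability equation of projective geometry (see \cite{EaMa}),
\begin{equation}\label{metrisable}
\nabla_X\sigma=X\odot\mu.
\end{equation}
Conversely, let $\nabla$ be torsion-free with a parallel measure, and let $\sigma$ be a positive definite solution of (\ref{metrisable}). Then $\nabla$ is the weighted connection of $\vp=-\frac12\log\det\sigma$ and $g=e^{2\vp}\sigma^{-1}$.

Suppose that $g=g'+e^{2\vp}g''$ is a twisted product on $M'\times M''$, where $\vp$ may depend on both factors. For vector fields $X,Y$ on $M'$ and $U,U'$ on $M''$,
\begin{equation}\label{twisted}
\begin{gathered}
\nabla_XY=\nabla^{g'}_XY-d\vp(X)Y-d\vp(Y)X,\qquad \nabla_UX=\nabla_XU=-d\vp(U)X,\\
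\nabla_UU'\equiv\nabla^{g''}_UU'-g''(U,U')\grad^{g''}\vp \mod TM'.
\end{gathered}
\end{equation}
In particular $TM'$ is parallel, as observed in \cite{WyYe}.

A \emph{curvature tensor} on an inner product space $F$ is a linear map $\Lambda^2F\cong\mf{so}(F)\to\mf{so}(F)$ satisfying the first Bianchi identity; it is then self-adjoint. We need the following standard facts, for which see \cite{Ber,Sim,Ale,Bry,Joy}.
\begin{enumerate}
\item[(F1)] Let $\mf k\subset\mf{so}(F)$ be spanned by the values of $\mf k$-valued curvature tensors. If $F$ is an orthogonal sum of invariant subspaces, then these tensors and $\mf k$ itself split accordingly. If $F$ is definite, $\mf k$ is Riemannian.
\item[(F2)] Let $\mf k\neq0$ be an irreducible Riemannian algebra outside (\ref{conical}). Either $\mf k=\mf{su}(2)$ on $\R^4$, whose curvature tensors are Ricci-flat; or all its curvature tensors are Einstein, and the Ricci-flat ones take values in a fixed proper ideal. This ideal is $\mf{sp}(k)$ for $\mf{sp}(k)\oplus\mf{sp}(1)$, and zero otherwise.
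\item[(F3)] Every non-zero irreducible Riemannian algebra is the holonomy algebra of a compact, simply connected, analytic Riemannian manifold.
\end{enumerate}

Each algebra in (\ref{conical}) is the holonomy algebra of an analytic Riemannian cone. For $\mf{so}(k)$ take the cone over a round sphere of radius $2$. For $\mf u(k)$ take the cone over a non-round Sasakian Berger sphere, which is K\"ahler, not Ricci-flat, and irreducible \cite{Gal}. The others are holonomies of Ricci-flat cones; see \cite{Bar,Bry} and the classification in \cite{Arm}.

Finally, we use two algebraic results. A completely reducible algebraic subalgebra of $\mf{gl}(n,\R)$ is closed under adjoints for some inner product \cite{Mos}. The only irreducible subalgebra of $\mf{so}(1,k)$, $k\geq2$, is $\mf{so}(1,k)$ itself \cite{DiOl}.

\section{Restrictions on the holonomy}

The main result of the paper is:

\begin{theo}\label{main}
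A subalgebra of $\mf{sl}(n,\R)$ is the holonomy algebra of the weighted connection of a manifold with density if and only if it is a stack of blocks $\h_1,\dots,\h_r$, $r\geq1$, satisfying the following condition.
\begin{enumerate}
\item[$(*)$] If $\h_i$ is rigid or of type {\rm IV}$^*$, and $i<r$, then $\h_{i+1}$ is neither rigid nor of type {\rm IV}.
\end{enumerate}
\end{theo}

\begin{cor}\label{berger}
In dimension $n\geq2$, the irreducible weighted holonomy algebras are the irreducible Riemannian algebras, $\mf{so}(p,q)$ with $p+q\geq3$, $\mf{sl}(n,\R)$, and, for $n=2m\geq4$, $\mf{sp}(2m,\R)$ and $\mf{sl}(m,\C)\oplus\mf u(1)$.
\end{cor}

This section proves that the conditions of the theorem are necessary. Passing to the universal cover, we take $M$ to be simply connected.

\subsection{Weighted bundles}

We shall argue by induction on subquotients of $TM$, and so need a slightly more general object.

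\begin{defi}
A \emph{weighted bundle} is a vector bundle $E\to M$ with a connection $\nabla$ preserving a volume form, a surjection $\pi:TM\to E$ with $d^\nabla\pi=0$, a positive definite section $\sigma$ of $\odot^2E$ and a section $\mu$ of $E$, such that $\nabla_X\sigma=\pi X\odot\mu$.
\end{defi}

Norms, transposes and orthogonal complements refer to $\langle\cdot,\cdot\rangle=\sigma^{-1}$ unless stated otherwise. We identify $X\wedge Y$ with the skew map $XY^t-YX^t$.

\begin{lemm}\label{basic}
There is a self-adjoint endomorphism $A$ of $E$ with $\nabla\mu=A\pi$. The curvature $R(X,Y)$ depends only on $\Omega=\pi X\wedge\pi Y$, and
\begin{equation}\label{sympart}
R(\Omega)+R(\Omega)^t=[A,\Omega].
\end{equation}
The map $R_0(\Omega)=R(\Omega)-A\Omega$ is a curvature tensor.
\end{lemm}
\begin{lproof}
Differentiating the two defining equations shows that the cyclic sum of $R(X,Y)\pi Z$ vanishes, and that
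\begin{equation}\label{Rsigma}
R(X,Y)\cdot\sigma=\pi Y\odot\nabla_X\mu-\pi X\odot\nabla_Y\mu.
\end{equation}
Let $\pi X=0$. Then $R(X,Y)\pi Z-\langle\pi Y,\pi Z\rangle\nabla_X\mu$ is symmetric in $Y$ and $Z$, and by (\ref{Rsigma}) it is a skew map of $\pi Z$. So it vanishes. As $R(X,Y)$ is trace-free, $\nabla_X\mu=0$, and hence $R(X,\cdot)=0$.

Thus $A$ exists, and (\ref{Rsigma}) reads $R(\Omega)+R(\Omega)^t=A\Omega-\Omega A^t$. Taking traces gives $A=A^t$. It follows that $R_0(\Omega)$ is skew, and both $R$ and $\Omega\mapsto A\Omega$ satisfy the Bianchi identity.
\end{lproof}

Let $V$ be a fibre of $E$, of dimension $n$, and $\h\subset\mf{sl}(V)$ the holonomy algebra. Parallel transport from an arbitrary point, along an arbitrary path, gives a \emph{triple} $(\langle\cdot,\cdot\rangle,A,R)$ on $V$. The set of triples is invariant under the holonomy group, and by the Ambrose-Singer Theorem the values of all these $R$ span $\h$.

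\begin{prop}\label{key}
Let $S\in\mf{gl}(V)$ satisfy $\tr(Sa)=0$ for all $a\in\h$. Then for every triple
\[
R(S-S^t)=[A,S].
\]
In particular $[A,S]\in\h$.
\end{prop}
\begin{proof}
As $R_0$ is self-adjoint with skew values, every skew $\Omega$ satisfies
\[
0=2\tr(SR(\Omega))=\tr\big((R_0(S-S^t)+SA-AS^t)\,\Omega\big).
\]
So $R_0(S-S^t)=AS^t-SA$. Now add $A(S-S^t)$.
\end{proof}

\begin{rem}
For a pair of geodesically equivalent metrics, Bolsinov, Kiosak and Matveev \cite{BKM} read the integrability condition of (\ref{metrisable}) as a commutator identity for the curvature. Proposition \ref{key} is a counterpart of theirs for an arbitrary holonomy algebra.
\end{rem}

The duality of \cite{Yer} extends to weighted bundles. The function $f=\frac12\log\det\sigma$ has $df(X)=\langle\pi X,\mu\rangle$, and $\nabla_X\sigma^{-1}=-(\pi X)^\flat\odot\mu^\flat$. From these, $E^*$ is a weighted bundle with $\pi^*X=e^{-f}(\pi X)^\flat$, $\sigma^*=\sigma^{-1}$ and $\mu^*=-e^f\mu^\flat$. Under $\flat$, its endomorphism is
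\begin{equation}\label{dual}
A^*=e^{2f}(|\mu|^2-A).
\end{equation}

\subsection{Completely reducible holonomy}

\begin{prop}\label{reductive}
If $\h$ is completely reducible and some $A$ is not scalar, then $\h$ is $\mf{sl}(V)$ or a symmetric block. In the second case, the trace-free part of every $A$ is orthogonal to $\h$ for the trace form.
\end{prop}
\begin{proof}
Let $\mf a\subset\mf{sl}(V)$ be the algebraic hull of $\h$. It has the same invariant subspaces and the same derived algebra as $\h$. By \cite{Mos} it is closed under the adjoint $\dagger$ of some inner product. So $\mf{sl}(V)=\mf a\oplus\m$, where $\m$ is the orthogonal complement for the trace form. If $\m=0$ then $\h=\mf{sl}(V)$. Assume $\m\neq0$ and put
\[
\mf b=\{B\in\mf{sl}(V):[B,\m]\subset\mf a\}.
\]
This is an $\mf a$-module, closed under $\dagger$. By Proposition \ref{key} it contains the trace-free part of every $A$, so $\mf b\neq0$.

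First we show that $\mf b\subset\m$. Write $B\in\mf b$ as $B'+B''\in\mf a\oplus\m$, let $C\in\mf a$, and let $\tr_\m$ denote the trace of the $\m\to\m$ component of an endomorphism of $\mf{sl}(V)$. Then $\tr_\m(\mathrm{ad}_B\mathrm{ad}_C)=0$, by the definition of $\mf b$. Since $\mathrm{ad}_{B''}\mathrm{ad}_C$ sends $\mf a$ into $\m$, the number $\tr_\m(\mathrm{ad}_{B''}\mathrm{ad}_C)$ is the Killing product of $B''$ and $C$, which is also zero. Subtracting, and taking $C=B'^\dagger$, gives $[B',\m]=0$. The elements of $\mf a$ commuting with $\m$ form a proper ideal of $\mf{sl}(V)$, so $B'=0$.

We conclude with an argument familiar from naturally reductive spaces \cite{Kos}. Write $\m=\mf b\oplus\mf b'$, orthogonally. The space $[\mf b,\mf b']$ lies in $\mf a$ and is orthogonal to $\mf a$, so it vanishes. Hence $\mf b+[\mf b,\mf b]$ is normalised by $\mf a$, $\mf b$ and $\mf b'$, and is all of $\mf{sl}(V)$. Therefore $\mf b=\m$ and $[\m,\m]\subset\mf a$, so $\mf a$ is the fixed algebra of an involution.

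An involution of $\mf{sl}(n,\R)$ is either $a\mapsto\gamma a\gamma^{-1}$ with $\gamma^2=\pm1$, or $a\mapsto-\gamma a^t\gamma^{-1}$ with $\gamma^t=\pm\gamma$. The proper fixed algebras are the symmetric blocks. In each of them $[\mf a,\mf a]$ is algebraic and has codimension at most one, so $\h=\mf a$.
\end{proof}

\subsection{Invariant subspaces}

For a subspace $W\subset V$, let $\n_W=\Hom(V/W,W)\subset\mf{sl}(V)$. Suppose $W$ is invariant, and denote by $\h_W$ and $\h_{V/W}$ the induced algebras. Call $W$ \emph{traceless} if $\h_W\subset\mf{sl}(W)$. Given a triple, identify $V/W$ with $U=W^\perp$ and write
\[
A=\begin{pmatrix}A_W&c^t\\c&A_U\end{pmatrix},\qquad c:W\to V/W.
\]
Proposition \ref{key} applies to every $s\in\n_W$, and gives
\begin{equation}\label{mixed}
R(s-s^t)=\begin{pmatrix}-sc&A_Ws-sA_U\\0&cs\end{pmatrix}\in\h.
\end{equation}

\begin{lemm}\label{traceless}
An invariant subspace $W$ is traceless if and only if every $A$ preserves it. In that case the image of $\h$ in $\mf{gl}(W)\oplus\mf{gl}(V/W)$ is $\h_W\oplus\h_{V/W}$.
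\end{lemm}
\begin{lproof}
By the Bianchi identity, $R(\Lambda^2W)$ acts trivially on $V/W$, and so has zero trace on $W$. Thus $R_0(\Lambda^2W)$ is orthogonal to $\Lambda^2U$. As $R_0$ is self-adjoint, $R(\Lambda^2U)$ acts trivially on $W$. The remaining values of $R$ are given by (\ref{mixed}), and both claims follow.
\end{lproof}

If $W$ is traceless, then $E/W$ is a weighted bundle, with the projected $\pi$, $\sigma$ and $\mu$, and endomorphism $A_U$. So is $W$, as the dual of a quotient of $E^*$. Applying (\ref{dual}), once for $(E/W)^*$ and twice for $W$, we find that up to positive factors
\begin{equation}\label{subquot}
\text{$(E/W)^*$ has endomorphism $|\mu_U|^2-A_U$, and $W$ has $A_W-|\mu_U|^2$.}
\end{equation}

A \emph{cut} is a traceless subspace $W\neq0,V$ with $\n_W\subset\h$. We call $\h$ \emph{prime} if it has no cut. By Lemma \ref{traceless}, a cut exhibits $\h$ as the stack of $\h_W$ and $\h_{V/W}$. By induction on the rank,

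\begin{cor}\label{unstack}
The holonomy algebra of a weighted bundle is a stack of prime holonomy algebras of weighted bundles.
\end{cor}

It remains to find the prime algebras.

\begin{prop}\label{level}
If $\h$ is prime and has a traceless subspace other than $0$ and $V$, then every $A$ is scalar.
\end{prop}
\begin{proof}
Call a pair $K\subsetneq L$ of traceless subspaces \emph{level} if every $A$ is scalar on $L/K$.

\begin{lemm}
For every traceless $W\neq0,V$ there is a level pair with $K\subsetneq W\subsetneq L$.
\end{lemm}
\begin{lproof}
Let $\Theta\subset\Hom(W,V/W)$ be the annihilator of $\h\cap\n_W$. It is non-zero, as $W$ is not a cut. By Lemma \ref{traceless}, it is stable under composition with $\h_W$, and separately with $\h_{V/W}$. By (\ref{mixed}), $\theta A_W=A_U\theta$ for every triple and all $\theta\in\Theta$.

Let $K$ be the common kernel of the maps $\theta$, and $L/W$ the sum of their images. Both $K$ and $L$ are preserved by $\h$ and by every $A$, so they are traceless. For $a\in\h_W$ we have $\theta aA_W=A_U\theta a=\theta A_Wa$. So $A$ commutes with $\h$ on $W/K$, and similarly on $L/W$.

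Identify $W/K$ with $D=W\cap K^\perp$, and let $\Omega\in\Lambda^2D$. The $D\to D$ component of $R(\Omega)$ commutes with $A$, hence so does its transpose. By (\ref{sympart}), $[A,[A,\Omega]]=0$. Taking $\Omega$ to be the wedge of two eigenvectors shows that $A$ is scalar on $D$. The same holds on $L/W$, and the two scalars agree because $\Theta\neq0$.
\end{lproof}

Choose a level pair with $\dim L/K$ maximal, and suppose $K\neq0$. The lemma gives a level pair with $K'\subsetneq K\subsetneq L'$. Fix a triple, and let $\rho$ and $\rho'$ be the values of $A$ on $L/K$ and $L'/K'$. If $\rho\neq\rho'$, then $L\cap K^\perp$ and $L'\cap K^\perp$ are orthogonal. Take unit vectors $X$ in the first and $Y$ in the second. Then $Y\perp L$ and $X\perp L'$, so for $\Omega=X\wedge Y$,
\[
0=\langle R(\Omega)Y,X\rangle+\langle Y,R(\Omega)X\rangle=\langle[A,\Omega]Y,X\rangle=\rho-\rho'.
\]
Hence $\rho=\rho'$ for every triple, and $K'\subset L$ is level, contrary to maximality. So $K=0$. The same argument in $E^*$ gives $L=V$.
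\end{proof}

\begin{prop}\label{parabolic}
If $\h$ is not completely reducible, and has no traceless subspace other than $0$ and $V$, then $\h$ is parabolic.
\end{prop}
\begin{proof}
Let $W\neq0,V$ be invariant. The maps $c:W\to V/W$ of the various triples are not all zero. Let $W^-\subsetneq W$ be their common kernel, and $W^+/W\neq0$ the sum of their images; $W^\pm$ are invariant. By (\ref{mixed}), $\h_W$ contains all endomorphisms vanishing on $W^-$, and $\h_{V/W}$ contains all endomorphisms with image in $W^+/W$. So an invariant subspace strictly inside $W$ lies in $W^-$, and one strictly containing $W$ contains $W^+$.

Two distinct minimal invariant subspaces would therefore have sum $V$, making $\h$ completely reducible. So there is only one, and the invariant subspaces form a chain
\[
0=W_0\subset W_1\subset\dots\subset W_r=V,\qquad W_i^\pm=W_{i\pm1},\qquad r\geq2.
\]
Let $V_i=W_i/W_{i-1}$, and let $\mf l$ be the image of $\h$ in $\bigoplus\mf{gl}(V_i)$. We have seen that $\mf l$ surjects onto each $\mf{gl}(V_i)$. For each $i<r$ there is a non-zero $c:V_i\to V_{i+1}$ such that $\mf l$ contains
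\[
(-sc,cs)\in\mf{gl}(V_i)\oplus\mf{gl}(V_{i+1})\qquad\text{for all }s\in\Hom(V_{i+1},V_i).
\]
The bracket of two such elements is $(tc,ct)$, where $t=scs'-s'cs$. As $(-tc,ct)$ is also in $\mf l$, so are $([sc,s'c],0)$ and $(0,[cs,cs'])$. If $\dim V_i\geq2$, the maps $sc$ do not all commute. So $\mf l\cap\mf{sl}(V_i)$ is a non-zero ideal of $\mf{gl}(V_i)$, and $\mf{sl}(V_i)\subset\mf l$. The same goes for $V_{i+1}$. Choosing $s$ with $\tr(sc)\neq0$, we see that $\mf l$ is the whole trace-free part of $\bigoplus\mf{gl}(V_i)$.

Take an element of $\h$ acting on the $V_i$ by scalars $\lambda_i$, with the differences $\lambda_i-\lambda_j$, $i\neq j$, all distinct. Its eigenspaces split the chain. Its adjoint action shows that $\h$ is the sum of $\mf l$ and of some of the irreducible $\mf l$-modules $\Hom(V_j,V_i)$, $i<j$. If $\Hom(V_{i+1},V_i)$ were missing, $W_{i-1}\oplus V_{i+1}$ would be invariant. So these modules are all present, and they generate the others.
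\end{proof}

Propositions \ref{reductive}, \ref{level} and \ref{parabolic} together give:

\begin{cor}\label{nonscalar}
If $\h$ is prime and some $A$ is not scalar, then $\h$ is a symmetric or parabolic block.
\end{cor}

\subsection{Cones}

Now let $A=\rho\,Id$ for a function $\rho$. When $\rho$ is a non-zero constant, $Q=\mu/\rho$ satisfies the cone equation $\nabla Q=\pi$. The Lorentzian cones that appear below were studied in \cite{ACGL}.

\begin{prop}\label{scalar}
Let $n\geq2$ and $A=\rho\,Id$.
\begin{enumerate}
\item[(a)] If $\rho$ is not constant, $\h$ is $\mf{so}(n)$ or $\mf{sl}(n,\R)$.
\item[(b)] If $\rho$ is a non-zero constant, $\h$ is conical or of type {\rm II}, {\rm III} or {\rm IV}.
\item[(c)] If $\rho=0$, $\h$ is of type {\rm I} or {\rm IV}$^*$.
\end{enumerate}
Here $l=0$ is allowed in types {\rm IV} and {\rm IV}$^*$; in that case $\h$ is not prime.
\end{prop}
\begin{proof}
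By Lemma \ref{basic}, $R$ is itself a curvature tensor for $\sigma^{-1}$. Differentiating $\nabla\mu=\rho\pi$ gives $R(X,Y)\mu=d\rho(X)\pi Y-d\rho(Y)\pi X$. So $d\rho=\langle\nu,\pi\,\cdot\rangle$ for some section $\nu$, and $R(\Omega)\mu=-\Omega\nu$.

(a) At a point where $\nu\neq0$, we have $\mu\neq0$ and $\langle\Omega\nu,\mu\rangle=0$ for all $\Omega$. So $\nu=a\mu$ with $a\neq0$. As $R$ is self-adjoint, $R(\mu\wedge Z)=-a\,\mu\wedge Z$ for all $Z$. These elements generate $\mf{so}(\sigma)$, a maximal subalgebra of $\mf{sl}(V)$.

(b) Now $R(\Omega)\mu=0$. We first need:

\begin{lemm}\label{factor}
Let $V=F\oplus V'$ be an invariant decomposition, with $\h_F$ non-zero, irreducible and preserving a definite inner product. Then $\h_F$ is in the list (\ref{conical}).
\end{lemm}
\begin{lproof}
By the Bianchi identity, $R(\Lambda^2V')$ acts trivially on $F$. For $X\in V'$ and $Y,Z\in F$, the expression $R(X,Y)Z$ is symmetric in $Y,Z$ and a skew map of $Z$, so it vanishes. Hence $\h_F$ is spanned by the values of curvature tensors $R_F$ on $F$, and is Riemannian by (F1).

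These tensors annihilate the component $\mu_F$ of $\mu$. Since $\nabla\mu_F=\rho\pi_F$, this component is non-zero on a dense set. There, if $R_F$ is Einstein it must be Ricci-flat. If moreover $\dim F=4$, it is a Ricci-flat tensor on the three-dimensional space $\mu_F^\perp$, and so vanishes. By continuity, this excludes both cases of (F2).
\end{lproof}

The tensor $\tau=\sigma-\rho^{-1}\mu\otimes\mu$ is parallel. Relative to $\sigma$, its eigenvalues are $1$ on $\mu^\perp$ and $1-|\mu|^2/\rho$ on $\mu$. There are four cases.

If $\tau$ is definite, $\h$ is conical by (F1) and the lemma.

If $\tau$ is Lorentzian and there is no invariant null line, every invariant subspace is non-degenerate. So $V$ is a $\tau$-orthogonal sum of irreducible subspaces. By (F1), \cite{DiOl} and the lemma, $\h$ is of type II, or is conical if it preserves a timelike line.

If $\tau$ is degenerate, its image $F=\mu^\perp$ is an invariant Euclidean hyperplane. Since $R(\Omega)\mu=0$, the algebra $\h$ acts trivially on $V/F$. So $\h\subset\mf{so}(F)\ltimes F$, acting as in type IV.

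If $\tau$ is Lorentzian and $\R\ell$ is an invariant null line, then $\mu$, being timelike, is not $\tau$-orthogonal to $\ell$. So $R(\Omega)\mu=0$ forces $R(\Omega)\ell=0$. Again $\h\subset\mf{so}(F)\ltimes F$, now acting as in type III, with $F$ the $\tau$-orthogonal space of $\ell$ modulo $\ell$.

In these last two cases $\h$ acts by infinitesimal motions on a Euclidean space modelled on $F$: the space of lines transverse to $F$, or of Lorentzian planes containing $\ell$. All values of a given $R$ fix one point, namely $\R\mu$ or $\R\mu\oplus\R\ell$, and their linear parts form a curvature tensor on $F$. By (F1), the linear part of $\h$ is a sum of irreducible Riemannian algebras $\mf k_i$ acting on $F=F_0\oplus F_1\oplus\dots\oplus F_r$, with $F_0$ trivial, and each $R$ splits accordingly. A motion with a fixed point and with linear part in $\mf k_i$ lies in $\mf k_i\ltimes F_i$. Therefore $\h=\bigoplus\h^i$, where $\h^i\subset\mf k_i\ltimes F_i$ surjects onto $\mf k_i$.

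Either $\h^i=\mf k_i\ltimes F_i$, or $\h^i\cap F_i=0$. In the second case $\h^i$ fixes a point, since $H^1(\mf k_i,F_i)=0$ for a non-trivial irreducible module of a reductive algebra. After moving the origin, $\h=(\mf k\ltimes\R^d)\oplus\mf c$, where $\mf c$ acts on an invariant direct summand of $V$ containing $F_0$. By the lemma $\mf c$ is conical. So $\h$ is of type III or IV, or is conical if $d=0$.

(c) Here $\mu$ is parallel. If $\mu=0$, then $\sigma$ is parallel and $\h$ is Riemannian by (F1). Otherwise $d|\mu|^2=-2|\mu|^2df$, so $A^*=e^{2f}|\mu|^2=|\mu^*|^2$ is a non-zero constant. Thus $E^*$ falls under the degenerate case of (b), and $\h$ is conical or of type IV$^*$.

Lastly, when $l=0$, types IV and IV$^*$ are the two stacks of $\mf k$ with the zero algebra on $\R$.
\end{proof}

In rank one $\h=0$, which is of type I. So Corollaries \ref{unstack} and \ref{nonscalar} and Proposition \ref{scalar} show that every weighted holonomy algebra is a stack of blocks.

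\subsection{Neighbouring blocks}

To obtain $(*)$, we look at elements of square zero. Types I, II and III have none except zero, as they preserve a definite or Lorentzian metric. In type IV they are the translations, a $d$-dimensional space of maps of rank one with a common kernel. In type IV$^*$ they have a common image instead.

\begin{lemm}\label{forced}
If $\h$ is rigid or a block of type {\rm IV}$^*$, then $A=0$. If $\h$ is rigid or a block of type {\rm IV}, then $A^*=0$.
\end{lemm}
\begin{lproof}
The second claim is dual to the first. A rigid algebra is compact, hence prime, and is not $\mf{so}(n)$, the only compact algebra in Table \ref{tab:sym}. A block of type IV$^*$ contains no non-zero $\n_W$, because $d<n-1\leq\dim\n_W$. So it is prime and not parabolic; nor is it symmetric, as it is not completely reducible.

In both cases $A$ is scalar by Corollary \ref{nonscalar}. Neither algebra appears in parts (a) or (b) of Proposition \ref{scalar}; for type IV$^*$ this follows from the description of square-zero elements, as $d\geq2$.
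\end{lproof}

Suppose $(*)$ fails at $i$. Passing to a subquotient, we get a weighted bundle whose holonomy is the stack of $\h_i$ and $\h_{i+1}$. By Lemma \ref{forced} and (\ref{subquot}), its endomorphism $A=|\mu_U|^2Id$ is scalar. Both blocks have rank at least two, so the stack is reducible and has a square-zero element of rank two. No algebra in Proposition \ref{scalar} has both properties. This proves the necessity in Theorem \ref{main}.

\section{Realisation of holonomy algebras}

For a manifold with density, put $B=\Hess\vp+d\vp\otimes d\vp$, made into an endomorphism by $g$. Then
\[
A=e^{2\vp}(|d\vp|_g^2-B),
\]
and $A^*$ is a positive multiple of $B$. Call a point \emph{regular} if $A$ and $A^*$ are both invertible there. By (\ref{dual}), a zero of $\mu$ is regular as soon as $A$ is invertible. The result we need is:

\begin{theo}\label{blocks}
Every block is the holonomy algebra of a manifold with density with a marked point, at which $A$ is invertible unless the block is rigid or of type {\rm IV}$^*$, and $A^*$ is invertible unless the block is rigid or of type {\rm IV}.
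\end{theo}

For rigid blocks we take $\vp=0$. The others are constructed in Sections \ref{real:cone} to \ref{real:sym}. We shall use freely that the holonomy algebra of an analytic connection is unchanged by restriction to an open set.

\subsection{Stacks}

\begin{prop}\label{stack}
Let $(M_i,g_i,\vp_i)$, $1\leq i\leq r$, have holonomy algebras $\h_i$ and marked points. Suppose that for each $i<r$, at least one of $A_i$ and $A_{i+1}^*$ is invertible at its marked point. Then, after adding suitable constants to the $\vp_i$, the product $M_1\times\dots\times M_r$ with
\[
g=\sum_ie^{2(\vp_1+\dots+\vp_{i-1})}g_i,\qquad\vp=\sum_i\vp_i
\]
has the stack of the $\h_i$ as its holonomy algebra.
\end{prop}
\begin{proof}
By (\ref{twisted}), each $TM_1\oplus\dots\oplus TM_i$ is parallel. The connection on the $i$-th graded piece is the pull-back of $\nabla^{\vp_i}$, plus an exact scalar one-form. So $\h$ lies in the stack and surjects onto $\bigoplus\h_i$.

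For $r=2$, the warped product formula for the Hessian gives
\[
B=B_1\oplus\big(|d\vp_1|^2+e^{-2\vp_1}B_2\big).
\]
By induction $B$ is block diagonal for any $r$. Up to a common shift and a common positive factor, its blocks on $TM_i$ and $TM_{i+1}$ are $B_i-|d\vp_i|_{g_i}^2$ and $e^{-2\vp_i}B_{i+1}$. One of these is invertible at the marked point, and adding a constant to $\vp_i$ rescales only the second. So we may arrange that they have no common eigenvalue, for each $i$.

Then $s\mapsto[A,s]$ is a bijection of $\Hom(TM_{i+1},TM_i)$ at the marked point. By Proposition \ref{key} these spaces lie in $\h$, and they generate the strictly upper triangular part of the stack.
\end{proof}

Condition $(*)$ says exactly that the manifolds of Theorem \ref{blocks} meet this hypothesis. So that theorem completes the proof of Theorem \ref{main}.

\subsection{Cone holonomies}\label{real:cone}

Let $\nabla$ be torsion-free and volume-preserving, with a vector field $Q$ such that $\nabla Q=Id$, and a parallel section $\tau$ of $\odot^2TM$. Such data are closed under products, adding the $Q$'s and the $\tau$'s. For a constant $\rho>0$,
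\[
\sigma=\tau+\rho\,Q\otimes Q,\qquad\mu=\rho Q
\]
solve (\ref{metrisable}), with $A=\rho\,Id$. At a given point $\sigma$ is positive definite, for large $\rho$, in each of three cases: $\tau$ is definite; $\tau$ is Lorentzian and $Q$ is timelike; $\tau$ is semi-definite of corank one and $Q$ is outside its image. By (\ref{dual}), $A^*$ is invertible when $\tau$ is non-degenerate.

Products of Riemannian cones and Euclidean space thus realise every conical algebra $\mf c$, with regular points. We multiply these by one further factor. When that factor is Lorentzian, we mark a point at which the total $Q$ is timelike.

For type II, take $-dr^2+r^2g_{S^k}$, with $Q=r\partial_r$. Its curvature spans the stabiliser $\mf{so}(k)$ of $Q$, which is maximal in $\mf{so}(1,k)$. As $\R Q$ is not parallel, the holonomy is $\mf{so}(1,k)$.

For type IV, let $(N,g_N)$ have holonomy $\mf k$ and be a product of manifolds as in (F3). On $\R^+\times N$, with coordinate $x$ and vector fields $X,Y$ on $N$, define
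\[
\nabla_XY=\nabla^N_XY,\qquad\nabla_X\partial_x=\nabla_{\partial_x}X=X/x,\qquad\nabla_{\partial_x}\partial_x=0,
\]
and put $Q=x\partial_x$, $\tau=x^{-2}g_N^{-1}$. The holonomy is that of the affine Cartan connection of $N$, which is the sum of those of the irreducible factors. Each summand either contains all translations of its factor or has a fixed point. A fixed point would give a vector field $Z$ with $\nabla^NZ=-Id$ on a compact manifold, contradicting the divergence theorem. So the holonomy is $\mf k\ltimes\R^d$.

For type III, take the metric $2\,dx\,dy+x^2g_N$, with $Q=x\partial_x+y\partial_y$ of squared length $2xy$. The null field $\partial_y$ is parallel, and the connection modulo $\partial_y$ is the previous one. The stabiliser of a null vector acts faithfully on the quotient by that vector, so the holonomy is again $\mf k\ltimes\R^d$.

For type IV$^*$, take the dual of the type IV example. Its map $\pi^*$ is an isomorphism, so it is again a manifold with density, and the roles of $A$ and $A^*$ are exchanged.

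This proves Theorem \ref{blocks} for Table \ref{tab:cone}, except for $\mf{so}(2)$ on $\R^2$, which is also a symmetric block.

\subsection{Parabolic holonomies}

On Euclidean $\R^k$ let $e^\vp=1+|x|^2$. Then $A=2(|x|^2-1)Id$, and the origin is regular. If $k\geq2$, the proof of Proposition \ref{scalar}(a) shows that $\h\supset\mf{so}(\sigma)$ at every $x\neq0$. Equality would make the line $\R\sigma$ parallel, whereas $\nabla_\mu\sigma=\mu\odot\mu$ has rank one. So $\h=\mf{sl}(k,\R)$, which also holds trivially for $k=1$.

For a flag with graded pieces $V_i=\R^{k_i}$, apply Proposition \ref{stack} to these examples. Then, in the formulas for $g$ and $\vp$, replace each $\vp_i(x_i)$, $i<r$, by $\vp_i(x_i)+\chi_i(x_i,x_{i+1})$. Here $\chi_i$ vanishes near the origin, and its mixed second derivative $\partial_{x_i}\partial_{x_{i+1}}\chi_i$ is non-zero somewhere.

The new metric still has the form $g'+e^{2\vp}g''$ for each splitting of the variables into $(x_1,\dots,x_i)$ and $(x_{i+1},\dots,x_r)$. So the flag is parallel by (\ref{twisted}). Nothing has changed near the origin, so $\h$ contains the stack of the $\mf{sl}(V_i)$. For coordinate fields $X$ and $U$ on opposite sides of the $i$-th splitting, $B(X,U)=XU\vp=XU\chi_i$. So (\ref{mixed}) provides an element of $\h$ with opposite non-zero traces on $V_i$ and $V_{i+1}$, and zero trace on the other pieces. Hence $\h$ is the full stabiliser of the flag.

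The origin is still regular, since $d\vp=0$ and $B$ is positive there. This proves Theorem \ref{blocks} for parabolic blocks.

\subsection{Symmetric holonomies}\label{real:sym}

The following lemma spares us any calculation of curvature.

\begin{lemm}\label{exact}
If $\h$ lies in a symmetric block $\mf s$, and $A$ is somewhere not scalar, then $\h=\mf s$.
\end{lemm}
\begin{lproof}
Write $\mf{sl}(V)=\mf s\oplus\m$. The space $\m$ generates $\mf{sl}(V)$, since $\m+[\m,\m]$ is an ideal. If $\n_W\subset\mf s$ with $W\neq0,V$, then $\m$ is orthogonal to $\n_W$ and so preserves $W$, which is impossible. Thus $\h$ is prime and not parabolic. By Corollary \ref{nonscalar} it is symmetric, with complement $\m'\supset\m$. Any $T\in\mf s\cap\m'$ has $[T,\m]\subset\m\cap\h=0$, so $T=0$.
\end{lproof}

\subsubsection{Orthogonal}

Near the origin of Euclidean $\R^n$, let $e^{2\vp}=1+\beta(x,x)$, with $\beta$ of signature $(p,q)$. Then $\nabla^\vp$ is the Levi-Civita connection of the Beltrami-Klein model of signature $(p,q)$ and non-zero constant curvature. Its holonomy is $\mf{so}(p,q)$. At the origin $d\vp=0$ and $B=\beta$, so this point is regular.

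\subsubsection{Symplectic}

We use the reduced symplectic connections of Baguis and Cahen \cite{BaCa}. Let $e_j,f_j$, $0\leq j\leq m$, be a symplectic basis of $(\R^{2m+2},\omega)$, and let $\lambda_j$ be distinct positive numbers. Let $v_i$ run over the vectors $\sqrt{\lambda_j}e_j$ and $\sqrt{\lambda_j}f_j$, and put
\[
Ky=\sum_i\omega(y,v_i)v_i.
\]
Then $K^2=-\lambda_j^2$ on the $j$-th coordinate plane. The flow of $K$ preserves $\omega$, the tensor $\sum v_i\otimes v_i$ and the ellipsoid $\omega(x,Kx)=1$.

Let $M^{2m}$ be a local quotient of the ellipsoid by this flow. Its tangent space is identified with the $\omega$-orthogonal complement of $x$ and $Kx$, the projection onto which is
\[
\Pi v=v-\omega(v,Kx)x+\omega(v,x)Kx.
\]
The connection $\nabla_XY=\Pi(\partial_XY)$ is torsion-free and preserves $\omega$. For constant $v$,
\[
\Pi\,\partial_X(\Pi v)=-\omega(v,Kx)X+\omega(v,x)\Pi KX.
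\]
Hence the positive definite tensor $\sigma=\sum\Pi v_i\otimes\Pi v_i$, which descends to $M$, satisfies
\[
\nabla_X\sigma=X\odot\Pi K^2x-\Pi KX\odot\Pi Kx=X\odot\Pi K^2x.
\]
So $\nabla$ is a weighted connection, with $\mu=\Pi K^2x$. At a point $x$ in the plane of $e_0$ and $f_0$, we have $\mu=0$ and $A=K^2+\lambda_0^2$. This is invertible, and not scalar when $m\geq2$. By Lemma \ref{exact}, the holonomy is $\mf{sp}(2m,\R)$.

\subsubsection{Split and complex}

Near the origin of $\R^p\times\R^q$, with coordinates $(x,y)$, let $C$ be a small non-zero $p\times q$ matrix and put
\[
w=1-\tfrac12(x\cdot x+y\cdot y)+x^tCy,\qquad\mu_1=\frac{\partial_xw}{w},\qquad\mu_2=\frac{\partial_yw}{w}.
\]
Writing $X=X_1+X_2$ for the components along the two factors, define
\[
\nabla_XY=\partial_XY+(X_1\cdot Y_1)\mu_1+(X_2\cdot Y_2)\mu_2,\qquad
\sigma=\begin{pmatrix}I&\kappa\\\kappa^t&I\end{pmatrix},\quad\kappa=C-w\mu_1\mu_2^t.
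\]
This connection is torsion-free and preserves both factors. The trace of its connection form is $d\log w$, so it preserves a volume.

Let $X$ be a constant vector along the first factor. The diagonal blocks of $\nabla_X\sigma$ are $X\odot\mu_1$ and $0$. Moreover $\partial_X\kappa=X\mu_2^t-\mu_1X^t\kappa$, so the upper right block is $X\mu_2^t$. The second factor behaves in the same way. Hence (\ref{metrisable}) holds, with $\mu=\mu_1+\mu_2$. At the origin
\[
\mu=0,\qquad\sigma=\begin{pmatrix}I&C\\C^t&I\end{pmatrix},\qquad A=\begin{pmatrix}-I&C\\C^t&-I\end{pmatrix}.
\]
So $\sigma$ is positive definite, and $A$ is invertible and not scalar. By Lemma \ref{exact}, the holonomy is $\mf s(\mf{gl}(p,\R)\oplus\mf{gl}(q,\R))$.

The same formulas apply on $\C^m$, with $(x,y)=(z,\bar z)$ and $C=2I$. Then $w=1-\mathrm{Re}(z\cdot z)+2|z|^2$ is real, so $\nabla$ and $\sigma$ are real, and $\nabla$ preserves the complex structure. At the origin, $\sigma$ takes the positive value $2\,\mathrm{Re}(\zeta\cdot\zeta)+4|\zeta|^2$ on a non-zero real covector $\zeta\cdot dz+\bar\zeta\cdot d\bar z$, and $A$ has eigenvalues $1$ and $-3$. So the holonomy is $\mf{sl}(m,\C)\oplus\mf u(1)$.

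This finishes the proof of Theorem \ref{blocks}, and with it that of Theorem \ref{main}.

\begin{rem}
In dimension two the blocks are $0$, $\mf{so}(2)$, $\mf{so}(1,1)$, the Borel subalgebra and $\mf{sl}(2,\R)$. The only further stack is the algebra of strictly upper triangular matrices. These are the six algebras found in \cite{Yer}.
\end{rem}

\subsection{Closed manifolds}

\begin{theo}\label{closed}
An algebra of Corollary \ref{berger} is the weighted holonomy algebra of a closed manifold with density if and only if it is not $\mf{sl}(m,\C)\oplus\mf u(1)$, $m\geq2$.
\end{theo}

The Riemannian algebras are covered by (F3). Section 4 of \cite{Yer} realises $\mf{sl}(n,\R)$ on $S^n$, and $\mf{so}(p,q)$ by periodic data on $\R^n$, hence on a torus. Two families remain.

\begin{prop}
For $m\geq2$, $\C P^m$ carries a metric and density with holonomy $\mf{sp}(2m,\R)$.
\end{prop}
\begin{proof}
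Write the round metric of $S^{2m-1}$ as $\eta^2+g_N$, where $N=\C P^{m-1}$ and $d\eta=2\omega_N$, and let $\xi$ be the Hopf field. On $(0,L)\times S^{2m-1}$ put
\[
g=dr^2+a^2\eta^2+b^2g_N,\qquad e^{2\vp}=1+b^2,\qquad a=bb'e^{-\vp}.
\]
Choose $b(r)$ with $b'>0$ on $[0,L)$, odd about $0$ with $b'(0)=1$, and even about $L$ with $bb''=-e^\vp$ there. Then $a$ is odd about both ends, with $a'(0)=1$ and $a'(L)=-1$. So $g$ and $\vp$ extend smoothly to $\C P^m$, as does $\omega=d(t\eta)$, where $t=b^2e^{-2\vp}$.

For horizontal lifts $X,Y$ of vector fields on $N$,
\begin{gather*}
\nabla^g_XY=\nabla^N_XY-\omega_N(X,Y)\xi-bb'g_N(X,Y)\partial_r,\qquad\nabla^g_X\xi=\tfrac{a^2}{b^2}JX,\\
\nabla^g_X\partial_r=\tfrac{b'}bX,\qquad\nabla^g_\xi\partial_r=\tfrac{a'}a\xi,\qquad\nabla^g_\xi\xi=-aa'\partial_r.
\end{gather*}
So $\nabla^\vp\omega=0$ reduces to the three equations
\[
\frac{t'}t=2\Big(\frac{b'}b-\vp'\Big),\qquad bb't'=\frac{2ta^2}{b^2},\qquad\frac{t''}{t'}=\frac{a'}a-3\vp'.
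\]
They hold because $t=b^2e^{-2\vp}$ and $t'=2bb'e^{-4\vp}=2ae^{-3\vp}$. Thus $\omega$ is a parallel symplectic form. The eigenvalues of $B$ on $\xi$ and on $X$ are $\vp'a'/a$ and $\vp'b'/b$, and $a/b$ is not constant. So Lemma \ref{exact} applies.
\end{proof}

\begin{prop}
For $m\geq2$, no closed manifold with density has holonomy $\mf{sl}(m,\C)\oplus\mf u(1)$.
\end{prop}
\begin{proof}
Suppose there is one. After passing to a double cover, $M$ has a parallel complex structure. As $\nabla$ is torsion-free, this structure is integrable, and $\nabla^{0,1}=\bar\partial$ on $T'=T^{1,0}M$. The parallel measure gives a parallel Hermitian norm on $\Lambda^mT'$. By Proposition \ref{scalar}, $A$ is somewhere not scalar. By Proposition \ref{reductive}, $A=\rho\,Id+N$ with $N$ antilinear. Let $O\neq\emptyset$ be the open set where $N\neq0$.

Let $s\in\odot^2T'$ and $\kappa\in T'\otimes\overline{T'}$ be the components of $\sigma$, so that $\kappa$ is positive definite Hermitian, and let $\mu'$ be the $T'$ component of $\mu$. For $X,Y\in T'$, Equations (\ref{metrisable}) and (\ref{Rsigma}) give
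\begin{gather}
\nabla_{\bar X}s=0,\qquad\nabla_Xs=X\odot\mu',\qquad\nabla_X\kappa=X\otimes\bar\mu',\label{first}\\
R(X,Y)\cdot s=0,\quad R(X,Y)\cdot\kappa=Y\otimes NX-X\otimes NY,\quad R(X,\bar Y)\cdot s=-X\odot N\bar Y.\label{second}
\end{gather}
By the Bianchi identity, $R(X,Y)$ vanishes on $\overline{T'}$, and $R(X,\bar Y)Z$ is symmetric in $X,Z\in T'$.

View $s$ and $\kappa$ as maps defined on $T'^*$, and write $N=\kappa p$ on $T'$, where $p:T'\to T'^*$. The middle equation of (\ref{second}) gives $R(X,Y)=Y\otimes pX-X\otimes pY$ on $T'$. The first then reads $Y\odot spX=X\odot spY$. Since $m\geq2$, $sp=\lambda\,Id$ for some function $\lambda$.

At a point where $s$ is singular, $\lambda=0$, so every $\zeta=pY$ lies in the kernel of $s$. Evaluating the last equation of (\ref{second}) on $(\zeta,\zeta)$ gives $\zeta(X)\,\kappa(\zeta,\bar\zeta)=0$ for all $X$. So $p=0$ at that point. Hence on $O$ the tensor $s$ has an inverse $q$, and $N=\lambda\kappa q$ with $\lambda\neq0$.

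On $O$, the expression $R(X,\bar Y)Z+q(X,Z)N\bar Y$ is symmetric in $X,Z$ and a $q$-skew map of $Z$, so it vanishes. The curvature of $\Lambda^mT'$ is therefore
\[
\tr_{T'}R(X,\bar X)=-\bar\lambda\,\kappa(qX,\overline{qX}).
\]
As this connection is unitary, $\lambda$ is real, and the curvature is definite on $O$.

The $\overline{T'}$ component of $R(X,Y)\mu$ vanishes, so $(\nabla_XN)Y=(\nabla_YN)X$. By (\ref{first}), this says that $\big(X\lambda+\lambda q(\mu',X)\big)\,\kappa qY$ is symmetric in $X$ and $Y$. So $X\lambda=-\lambda q(\mu',X)$. But (\ref{first}) also gives $X\log|\det s|=q(\mu',X)$. Thus $\lambda|\det s|$ is constant on each component of $O$, and there
\[
|\det N|=\mathrm{const}\cdot|\det\kappa|\,|\det s|^{-m-1}
\]
with a positive constant. Since $M$ is compact, this is bounded away from zero. So each component of $O$ is closed, and $O=M$.

Now $\det s$ is a nowhere vanishing holomorphic section of a line bundle with definite curvature. One of $\pm\log|\det s|$ is then strictly plurisubharmonic on a closed manifold, which is impossible at its maximum.
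\end{proof}

\end{document}
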